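\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cleveref}

\newcommand{\Gn}{{G_N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\scri}{\mathcal{I}}

\title{Nonperturbative double copy beyond the saddle:\\
exact color thermality and all-orders backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The Yang-Mills root of a collapsing black hole radiates thermally in color. Its backreaction has been estimated from a single worldline saddle, which suggests a quadratic departure from thermality. We solve the backreaction problem exactly, with every matter loop included, for massless radial fermions coupled to a dynamical abelianized gauge field. The root-Hawking radiation remains exactly thermal and has no quadratic correction. Instead, the inverse color temperature $4\pi g|Q|$ is replaced by $4\pi|Q\sin\pi\delta|/\kappa$, where $\kappa$ is the index of the matter and $\delta(\delta+1)=g\kappa/\pi$. The same spectrum holds in the non-abelian radial theory at large flavor number. In the probe limit we find the spectrum in closed form for every partial wave of a four-dimensional Dirac field. For a static source we derive the quadratic exponent for arbitrary representations of any compact simple group, and show that it belongs to a subdominant saddle.
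}

\begin{document}

\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

The double copy builds gravitational amplitudes from those of Yang-Mills theory~\cite{BCJ}, and its classical version assigns a gauge-theory root to Kerr-Schild spacetimes~\cite{MOW}. The root of Schwarzschild is a Coulomb field of fixed color. The root of Vaidya is the field of a null shell of charge $Q$ that collapses to a point.

An amplitudes derivation~\cite{AOS} of Hawking radiation~\cite{Hawking} recently prompted three studies of particle creation in the root-Vaidya background. Refs.~\cite{AOSW,CC} resummed the eikonal series, and Ref.~\cite{ILR} solved the scalar $s$-wave exactly. The resulting Boltzmann-like factor depends on the charge $\lambda$ of the probe rather than its energy. It was read as a fugacity in Ref.~\cite{AOSW} and as thermality in color in Ref.~\cite{CC}. All three hold the gauge field fixed, and Ref.~\cite{ILR} lists backreaction and the reduced density matrix of the radiation as open problems.

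The closest work to ours is that of Carrasco, Chen, Pavao and Seifi~\cite{CCPS}. They obtained a color temperature $T_c=1/4\pi gQ$ from a radial worldline that winds around a large static source. By lowering $Q$ as charge is emitted, they arrived at the decay exponent
\begin{equation}
X=4\pi g|\lambda|\left(Q-\tfrac12|\lambda|\right),
\label{eq:ccps}
\end{equation}
and identified its quadratic term with the Parikh-Wilczek correction in gravity~\cite{PW}. This estimate uses one saddle of one worldline, with the depletion of the source put in by hand. What happens to color thermality when the gauge field responds dynamically to all of the radiation?

We answer this question exactly for massless fermions. Like Ref.~\cite{CCPS}, we keep the radial dynamics and abelianize the gauge field. Within that theory we make no further approximation. Let the fermions have weights $\lambda_i$, with $\sum_i\lambda_i^a\lambda_i^b=\kappa\delta^{ab}$. We find that the radiation which escapes ahead of the completed collapse is in a grand canonical state,
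\begin{equation}
n_\lambda(\nu)=\frac{1}{e^{2\pi\nu-\beta_c\cdot\lambda}+1},
\qquad
\beta_c=\frac{4\pi\sin\pi\delta}{\kappa}\,Q,
\qquad
\delta=\sqrt{\frac14+\frac{g\kappa}{\pi}}-\frac12 .
\label{eq:main}
\end{equation}
Here $\nu$ is the frequency conjugate to logarithmic retarded time, and $T_c=1/|\beta_c|$. The result holds for any $Q$ and any coupling $g$, and reduces to the known temperature as $g\kappa\to0$. The exponent is linear in $\lambda$ to all orders, so backreaction changes the temperature without spoiling thermality.

Two further results connect \Cref{eq:main} to earlier work. First, we derive \Cref{eq:ccps} from the path-ordered Wilson loop, for a source in any representation. The saddle that carries this exponent turns out not to control the decay rate. Second, we solve the probe problem in four dimensions for every Dirac partial wave, and bound its distance from the thermal form.

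Our tools are established ones: the solution of two-dimensional Yang-Mills theory~\cite{Migdal,Witten}, the thermality of the vacuum inside a light cone~\cite{Buchholz,HL}, and the bosonization of radial fermions used for monopoles~\cite{Callan,Rubakov}. The idea of treating fast charges as a classical source for the Schwinger boson is due to Casher, Kogut and Susskind~\cite{CKS}. Static screening in the closely related Schwinger model on AdS$_2$ is studied in Ref.~\cite{BIK}. To our knowledge, neither \Cref{eq:main} nor the partial-wave spectrum has been obtained before.

We treat the static root in \Cref{sec:static} and the collapsing probe problem in \Cref{sec:probe}. \Cref{sec:back} derives the main result and can be read independently of those calculations. \Cref{sec:consequences} draws consequences for the lifetime of the source and for the double copy, and \Cref{sec:discussion} sets out what remains open.

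\section{Vacuum Decay of the Static Root}
\label{sec:static}

We take a compact simple gauge group and write $u=t-r$, $v=t+r$. The source charge $Q$ and the probe weight $\lambda$ are vectors in the Cartan subalgebra. We normalize the coupling so that the probe has potential energy $\alpha/r$, with
\begin{equation}
\alpha=g\,Q\cdot\lambda,\qquad g=g_{\rm YM}^2/4\pi .
\end{equation}
Positive $\alpha$ is repulsive. In Kerr-Schild gauge the static root is proportional to $dv/r$, and the root-Vaidya field to $\theta(v)\,dv/r$.

\subsection{The Path-Ordered Loop}

Let the source be a quantum object in an irreducible representation $R$, and let the spherically symmetric part of the gauge field fluctuate in all color directions. Its Euclidean action, $\int dt_E\,dr\,r^2F^aF^a/2g$, is that of two-dimensional Yang-Mills theory with area element $d\mathcal{A}=dt_E\,dr/r^2$.

Consider a probe in a representation $P$ on a simple closed worldline, with holonomy $U$ and enclosed area $\mathcal{A}$. The gauge path integral over the enclosed disk is~\cite{Migdal,Witten}
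\begin{equation}
\sum_{R'}\dim R'\,\chi_{R'}(U)\,e^{-\frac g2C_2(R')\mathcal{A}} .
\end{equation}
Outside the loop the source fixes the flux to be $R$, and this region contributes $\chi_R(U^{-1})\,e^{-\frac g2C_2(R)(\mathcal{A}_{\rm tot}-\mathcal{A})}$. We insert $\chi_P(U)$, integrate over $U$, and divide by the amplitude with no probe. Orthogonality of characters gives
\begin{equation}
\Big\langle{\rm tr}_P\,\mathcal{P}e^{i\oint A}\Big\rangle_R
=\sum_{R'}N^{R}_{R'P}\,\frac{\dim R'}{\dim R}\,e^{\alpha_{R'}\mathcal{A}},
\qquad
\alpha_{R'}=\frac g2\big[C_2(R)-C_2(R')\big],
\label{eq:loop}
\end{equation}
where $N^R_{R'P}$ is the multiplicity of $R$ in $R'\otimes P$.

By Stokes' theorem, $\mathcal{A}=|\oint dt_E/r|$. Each channel $R\to R'\otimes P$ therefore has the worldline action of an abelian Coulomb problem of strength $\alpha_{R'}$. If $R$ has highest weight $\Lambda$, then $R'$ has highest weight $\Lambda-\lambda$ for some weight $\lambda$ of $P$. Using $C_2(R)=|\Lambda+\rho|^2-|\rho|^2$, with $\rho$ the Weyl vector, we find
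\begin{equation}
\alpha_{R'}=g\,\lambda\cdot\left(\Lambda+\rho-\tfrac12\lambda\right).
\label{eq:alphaR}
\end{equation}
We have not assumed that the source is large or that its orientation is fixed. Differences of Casimirs play a similar role in the breaking of color ropes~\cite{Ropes}, and their abelian version appears in membrane nucleation~\cite{BT}.

\subsection{Two Saddles}

A scalar of mass $m$, energy $E>m$ and angular momentum $L$ has kinetic radial momentum
\begin{equation}
p_r^2=\left(E-\frac{\alpha}{r}\right)^2-m^2-\frac{L^2}{r^2}.
\end{equation}
Take $\alpha>L$. The form $p_r\,dr$ has residues $\pm\mu$ at the origin and $\pm\eta$ at infinity, where $\mu=\sqrt{\alpha^2-L^2}$ and $\eta=\alpha E/\sqrt{E^2-m^2}$. These combine into two actions,
\begin{equation}
X_\pm=2\pi(\eta\pm\mu).
\label{eq:Xpm}
\end{equation}
The contour around the barrier gives $X_-$, and further winding around the origin gives $X_+$. At $L=0$, $X_-$ is the barrier action of Ref.~\cite{CCPS}, and $X_+=X_-+4\pi\alpha$ is the sum of its barrier and winding actions. Setting also $m=0$ and using \Cref{eq:alphaR},
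\begin{equation}
X_+=2\pi g\big[C_2(R)-C_2(R')\big]=4\pi g\,\lambda\cdot\left(\Lambda+\rho-\tfrac12\lambda\right).
\label{eq:casimir}
\end{equation}
This extends \Cref{eq:ccps} to every representation and identifies $Q$ with $\Lambda+\rho$. It is a statement about saddle actions only, since \Cref{eq:loop} omits self-intersections and additional loops.

To see how the two saddles enter the decay, we use the exact solution for a fixed Coulomb field. With $L=\ell+\frac12$, and with no flux returning from the origin, the mean number $N$ of scalar pairs per mode obeys~\cite[Eq.~(17)]{Kim}
\begin{equation}
1+N=e^{2\pi\mu}\,\frac{\cosh\pi(\eta-\mu)}{\cosh\pi(\eta+\mu)}
=\frac{1+e^{-X_-}}{1+e^{-X_+}} .
\end{equation}
A bosonic mode stays empty with probability $1/(1+N)$. The vacuum persistence $e^{-2\,{\rm Im}\,\Gamma}$ over a time $T$ is thus given by
\begin{equation}
2\,{\rm Im}\,\Gamma=T\sum_{\ell+\frac12<\alpha}(2\ell+1)\int\frac{dE}{2\pi}
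\Big[\ln\big(1+e^{-X_-}\big)-\ln\big(1+e^{-X_+}\big)\Big],
\label{eq:imgamma}
\end{equation}
where the size of the source cuts off the energy integral.

The winding saddle is always the more suppressed of the two, and it enters with a negative sign. For $m=\ell=0$ and large $\alpha$ we have $X_-\simeq\pi/4\alpha$, so that $N\to1$. Hence $e^{-X_+}$ is not the decay rate of the static root. To find an observable that is governed by $T_c$, we turn to the collapse.

\section{Color Thermality in Every Partial Wave}
\label{sec:probe}

Consider a massless four-dimensional Dirac field of weight $\lambda$ in the fixed root-Vaidya background. In the partial wave of angular momentum $j$, set $L=j+\frac12$, a positive integer. The outgoing and ingoing radial components obey
\begin{equation}
i\partial_v\psi_+=\frac{2\alpha\,\theta(v)\,\psi_++L\,\psi_-}{v-u},
\qquad
i\partial_u\psi_-=\frac{L\,\psi_+}{v-u}.
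\label{eq:dirac}
\end{equation}
The opposite parity has $L\to-L$, which is undone by $\psi_-\to-\psi_-$.

By root-Hawking radiation we mean the radiation on the part $u<0$ of future null infinity $\scri^+$. These are the rays that pass the center ahead of the shell and then climb out through it, as in Refs.~\cite{ILR,AOSW,CC}. They are causally disconnected from the final point charge, so we need no boundary condition there.

\subsection{Modes of Definite Scaling Weight}

The background breaks time translations but preserves dilatations. In the region $u<0<v$ we therefore use $y=v/(v-u)\in(0,1)$ and write
\begin{equation}
\psi_+=(-u)^{-\frac12+ik}(1-y)^{2i\alpha}F(y),
\qquad
\psi_-=v^{-\frac12+ik}B(y),
\end{equation}
with $k$ real. Then $F(0)$ is the amplitude that exits through the shell, and $B(0)$ is the amplitude that enters from $\scri^-$ behind the shell. On $\scri^+$, where $1-y=-u/2r\to0$,
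\begin{equation}
\psi_+\to(2r)^{-2i\alpha}\,(-u)^{-\frac12+i\nu}F(1),\qquad \nu=k+2\alpha .
\end{equation}
The first factor is the usual Coulomb phase. The label $\nu$ is the frequency conjugate to $\tau=-\ln(-u)$, and corresponds to a local energy $\nu/|u|$.

\Cref{eq:dirac} now becomes a two-level system of Demkov-Kunike type~\cite{DK},
\begin{equation}
iF'=wB,\qquad iB'=\bar wF,\qquad w=L\,y^{-\frac12+ik}(1-y)^{-\frac12-i\nu}.
\label{eq:twolevel}
\end{equation}
It conserves $|F|^2+|B|^2$, so $F(1)=\cT F(0)+\cR B(0)$ with $|\cT|^2+|\cR|^2=1$. We solve it in \Cref{app:connection}. With $\gamma=\sqrt{L^2-\alpha^2}$, the coefficients are
\begin{equation}
\cT=\frac{\Gamma(\frac12-ik)\,\Gamma(\frac12-i\nu)}{\prod_\pm\Gamma(\frac12-ik-i\alpha\pm\gamma)},
\qquad
\cR=\frac{-iL\,\Gamma(\frac12+ik)\,\Gamma(\frac12-i\nu)}{\prod_\pm\Gamma(1-i\alpha\pm\gamma)} .
\label{eq:TR}
\end{equation}
At $\alpha=0$ the coefficient $\cR$ vanishes, and $\cT$ is a phase that we call $\cT_0(k)$.

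\subsection{The Exact Spectrum}

The in-vacuum fills the modes $e^{i\omega v}$, $\omega>0$, on $\scri^-$. A Mellin transform in $\omega$ gives another orthonormal basis of the same Dirac sea,
\begin{equation}
\psi_-=c_k\,(v+i0)^{-\frac12+ik},\qquad c_k=\big[2\pi(1+e^{-2\pi k})\big]^{-1/2}.
\end{equation}
The part at $v>0$ gives $B(0)=c_k$. The part at $v<0$ equals $-ie^{-\pi k}c_k(-v)^{-\frac12+ik}$ and propagates freely up to the shell. Hence $F(0)$ does not depend on $\alpha$, and we may fix it at $\alpha=0$.

The regular free solutions of \Cref{eq:dirac} are built from Riccati-Bessel functions of argument $\omega r$,
\begin{equation}
\psi_+=e^{-i\omega t}(\hat\jmath_{L-1}+i\hat\jmath_L),\qquad
\psi_-=ie^{-i\omega t}(\hat\jmath_{L-1}-i\hat\jmath_L).
\end{equation}
Since $\hat\jmath_L(x)\to\sin(x-L\pi/2)$, free propagation sends data $\psi_-(v)$ on $\scri^-$ to $\psi_+(u)=-i(-1)^L\psi_-(v=u)$ on $\scri^+$. It follows that $\cT_0F(0)=-(-1)^Le^{-\pi k}c_k$.

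Each filled mode feeds a single value of $\nu$, whose occupation number is $2\pi|F(1)|^2$. We obtain
\begin{equation}
n_{\lambda,j}(\nu)=\frac{\big|\cT/\cT_0-(-1)^Le^{\pi k}\,\cR\big|^2}{e^{2\pi\nu-4\pi gQ\cdot\lambda}+1},
\qquad k=\nu-2\alpha .
\label{eq:spectrum4d}
\end{equation}
The state is Gaussian, so \Cref{eq:spectrum4d} determines the full reduced density matrix on $u<0$. Its denominator is thermal in color, and its numerator accounts for backscattering.

\subsection{The Thermal Regime}

The vector $z=\sqrt{2\pi}\,(F(0),B(0))$ has unit norm. The exact occupation is the expectation in $z$ of the projector onto $(\bar\cT,\bar\cR)$. The Fermi factor alone is that of the projector onto $(1,0)$. The difference of these projectors has norm $|\cR|$. The reflection formula for $\Gamma$ gives
\begin{equation}
|\cR|^2=\frac{\cosh2\pi\alpha-\cos2\pi\gamma}{\cosh2\pi\alpha+\cosh2\pi(k+\alpha)} .
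\end{equation}
For $|\alpha|\geq L$ we have $\gamma=i\mu$ with $\mu=\sqrt{\alpha^2-L^2}$, and then $|\cR|^2\leq1-e^{-2\pi(|\alpha|-\mu)}\leq2\pi L^2/|\alpha|$. Thus, for all $\nu$,
\begin{equation}
\left|\,n_{\lambda,j}(\nu)-\frac{1}{e^{2\pi\nu-4\pi gQ\cdot\lambda}+1}\right|
\leq\left(j+\tfrac12\right)\sqrt{\frac{2\pi}{|\alpha|}} .
\label{eq:bound}
\end{equation}

Three limits are worth recording.
\begin{itemize}
\item \textbf{Strong source ($L^2\ll|\alpha|$).} The low partial waves are color thermal with $T_c=1/4\pi g|Q|$. The error in \Cref{eq:bound} is absolute, so exponentially small tails require the full \Cref{eq:spectrum4d}.
\item \textbf{High partial waves ($L\to\infty$).} The spectrum tends to $1/(e^{2\pi\nu}+1)$, as shown in \Cref{app:connection}. This is the vacuum restricted to a half-line~\cite{Buchholz,HL}, as it must be for modes that never probe the strong field.
\item \textbf{No barrier ($L=0$).} The two components decouple and the Fermi factor is exact. At $\nu=0$ it gives $n/(1-n)=e^{4\pi\alpha}$. The Boltzmann-suppressed charges are therefore the attracted ones, in agreement with Refs.~\cite{ILR,AOSW}.
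\end{itemize}

The last case also occurs in four dimensions. Suppose the center carries $n_B$ units of magnetic flux of a spectator $U(1)$, under which the fermions have unit charge. The lowest partial wave then consists of $|n_B|$ radial fermions with no barrier~\cite{KYG}. This is the sector in which we can solve the backreaction.

\section{Backreaction to All Orders}
\label{sec:back}

\subsection{The Interacting Radial Theory}

We take massless radial Dirac fermions $\psi_i$ whose weights $\lambda_i$ fill out representations of the gauge group, so that $\sum_i\lambda_i^a\lambda_i^b=\kappa\delta^{ab}$. They couple to the dynamical, spherically symmetric gauge field of the Cartan subgroup. They reflect off a core of radius $a$, with a boundary condition that conserves each fermion number. The shell falls along $v=0$ and stops on the core at $u=-2a$. The fermions start in the vacuum on $\scri^-$.

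We use the standard bosonization dictionary~\cite{Coleman,Mandelstam,Callan}. Each fermion is equivalent to a canonical scalar $\varphi_i$ with $\varphi_i(t,a)=0$, and $\varphi_i/\sqrt\pi$ is the fermion number inside radius $r$. The outgoing current and the outgoing bilinear on $\scri^+$ are
\begin{equation}
I_i=-\frac{\partial_u\varphi_i}{\sqrt\pi},
\qquad
\psi_i^\dagger(u)\psi_i(u')=\frac{:\!\exp\big(2\pi i\int_{u'}^uI_i\big)\!:}{2\pi i\,(u-u'-i0)} .
\label{eq:dictionary}
\end{equation}
The Wilson line that makes the bilinear gauge invariant is trivial in the Kerr-Schild gauge $A_u=0$.

A radial gauge field has no propagating modes. Gauss's law expresses it through the enclosed charge,
\begin{equation}
\cQ(t,r)=Q\,\theta(v)+\frac1{\sqrt\pi}\sum_i\lambda_i\varphi_i ,
\end{equation}
and leaves only its Coulomb energy in the action,
\begin{equation}
S=\int dt\int_a^\infty dr\left[\frac12\sum_i\big(\dot\varphi_i^2-\varphi_i'^2\big)-\frac{g}{2r^2}\,|\cQ|^2\right].
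\label{eq:action}
\end{equation}
For a single emitted charge, the last term gives the potential $g(|Q|^2-|Q-\lambda|^2)/2r$. It therefore contains the depletion that underlies \Cref{eq:ccps}. It also contains the interactions among any number of quanta and all vacuum polarization in this sector.

The action is quadratic, so the Heisenberg equations are linear. Since $\partial_u\partial_v\theta(v)=0$, they imply the operator equation
\begin{equation}
\partial_u\partial_v\cQ=-\frac{\delta(\delta+1)}{(v-u)^2}\,\cQ,
\qquad \delta(\delta+1)=\frac{g\kappa}{\pi},\qquad\delta>0 .
\label{eq:eom}
\end{equation}
Combinations of the $\varphi_i$ orthogonal to $\sum_i\lambda_i\varphi_i$ are free. We can thus split the field exactly as
\begin{equation}
\varphi_i=\hat\varphi_i+\frac{\sqrt\pi}{\kappa}\,\lambda_i\cdot\big(\cQ_{\rm cl}-Q\,\theta(v)\big).
\label{eq:split}
\end{equation}
Here $\hat\varphi_i$ is the quantum field of the theory with no shell, and $\cQ_{\rm cl}$ is the classical solution of \Cref{eq:eom} with no incoming matter. We consider the two parts in turn.

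\subsection{Quantum Fluctuations}

The canonical fields $\sigma=\kappa^{-1/2}\sum_i\lambda_i\hat\varphi_i$ move in the static potential $\delta(\delta+1)/r^2$. This potential is positive and integrable on $r>a$, so there are no bound states and no long-range phases. With $b=\delta+\frac12$, a complete orthonormal set of radial modes is
\begin{equation}
s_\omega(r)=\sqrt{\omega r}\;\frac{J_b(\omega a)Y_b(\omega r)-Y_b(\omega a)J_b(\omega r)}{\sqrt{J_b(\omega a)^2+Y_b(\omega a)^2}}
\;\longrightarrow\;\sqrt{\frac2\pi}\,\sin(\omega r+\vartheta_\omega).
\label{eq:modes}
\end{equation}
Outgoing annihilation operators thus differ from incoming ones only by the phase $-e^{2i\vartheta_\omega}$. The free combinations behave in the same way, with $\delta=0$. It follows that all the currents $\hat I_i$ on $\scri^+$ are in the free vacuum. They are Gaussian, with
\begin{equation}
\langle\hat I_i(u)\hat I_l(u')\rangle=-\frac{\delta_{il}}{4\pi^2(u-u'-i0)^2},
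\label{eq:noise}
\end{equation}
for every $g$ and $a$.

\subsection{The Self-Consistent Field}

Inside the shell $\cQ_{\rm cl}=0$. On $\scri^-$ at $v>0$ it equals $Q$. By \Cref{eq:eom} its jump across $v=0$ is independent of $u$, so it also equals $Q$ just outside the shell. For $v>0$ and $u<-2a$, integrating \Cref{eq:eom} gives
\begin{equation}
\cQ_{\rm cl}(u,v)=Q-\delta(\delta+1)\int_{-\infty}^udu'\int_0^vdv'\,\frac{\cQ_{\rm cl}(u',v')}{(v'-u')^2} .
\label{eq:volterra}
\end{equation}
The integration region does not touch the core. The kernel has finite total weight $\ln(1+v/|u|)$, so by Gr\"onwall's inequality there is only one solution bounded on this region.

\Cref{eq:volterra} is scale invariant, and we look for a function of $y=v/(v-u)$ alone. \Cref{eq:eom} becomes
\begin{equation}
y(1-y)\,\cQ_{\rm cl}''+(1-2y)\,\cQ_{\rm cl}'+\delta(\delta+1)\,\cQ_{\rm cl}=0 .
\end{equation}
Both boundary conditions read $\cQ_{\rm cl}=Q$ at $y=0$. The solution is a Legendre function,
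\begin{equation}
\cQ_{\rm cl}=Q\;{}_2F_1(-\delta,1+\delta;1;y)=Q\,P_\delta(-t/r).
\label{eq:legendre}
\end{equation}
This is the fully backreacted root-Vaidya field.

To extract the flux we use $\partial_uy=y(1-y)/|u|$ and Euler's transformation of the hypergeometric function,
\begin{equation}
-\partial_u\cQ_{\rm cl}=\frac{Q}{|u|}\,\delta(\delta+1)\,y\;{}_2F_1(-\delta,1+\delta;2;y)
\;\xrightarrow{\;y\to1\;}\;
\frac{Q}{|u|}\,\frac{\delta(\delta+1)}{\Gamma(2+\delta)\Gamma(1-\delta)}
=\frac{Q\sin\pi\delta}{\pi|u|}.
\end{equation}
Substituting into \Cref{eq:split} gives an operator identity on $\scri^+$, valid for $u<-2a$:
\begin{equation}
I_i(u)=\hat I_i(u)+\frac{\beta_c\cdot\lambda_i}{4\pi^2|u|},
\qquad
\beta_c=\frac{4\pi\sin\pi\delta}{\kappa}\,Q .
\label{eq:shift}
\end{equation}
Neither \Cref{eq:noise} nor \Cref{eq:shift} depends on $a$. We may therefore send $a\to0$ and cover the whole half-line $u<0$.

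\subsection{The Exact Color Temperature}

Inserted into \Cref{eq:dictionary}, the shift multiplies each vacuum bilinear by the phase $\exp[i\beta_c\cdot\lambda_i(\tau-\tau')/2\pi]$, where again $\tau=-\ln(-u)$. We pass to the fields $\Psi_i(\tau)=\sqrt{|u|}\,\psi_i(u)$ and use $(u-u')/\sqrt{uu'}=2\sinh\frac12(\tau-\tau')$. The result is
\begin{equation}
\langle\Psi_i^\dagger(\tau)\Psi_i(\tau')\rangle
=\frac{e^{i\beta_c\cdot\lambda_i(\tau-\tau')/2\pi}}{4\pi i\,\sinh\frac12(\tau-\tau'-i0)}
=\int\frac{d\nu}{2\pi}\,\frac{e^{i\nu(\tau-\tau')}}{e^{2\pi\nu-\beta_c\cdot\lambda_i}+1}.
\label{eq:twopoint}
\end{equation}
This establishes \Cref{eq:main}.

Any product of bilinears equals its free vacuum value times the same phases. Higher correlators therefore follow from \Cref{eq:twopoint} by Wick's theorem. For all observables built from the currents and bilinears, which include all joint occupation statistics, the state is the grand canonical ensemble
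\begin{equation}
\rho_{\rm rad}\propto\exp\left(-2\pi D+\beta_c\cdot q\right).
\label{eq:rho}
\end{equation}
Here $D$ generates translations of $\tau$, $q$ is the radiated color charge, and the thermodynamic limit in $\tau$ is understood.

The exact temperature has the following properties.
\begin{itemize}
\item \textbf{Weak backreaction.} With $x=g\kappa/\pi$,
\begin{equation}
\beta_c=4\pi gQ\left[1-x+\left(2-\frac{\pi^2}{6}\right)x^2+O(x^3)\right].
\label{eq:expansion}
\end{equation}
The leading term agrees with \Cref{sec:probe}, where no bosonization was used.
\item \textbf{Average along the ray.} Differentiating \Cref{eq:volterra} gives $\beta_c=4\pi g\int_0^1\cQ_{\rm cl}\,dy$. Backreaction thus replaces $Q$ by the mean charge enclosed along an escaping ray. The first iterate, $\cQ_{\rm cl}\simeq Q[1+x\ln(1-y)]$, reproduces the term $-x$ above.
\item \textbf{Minimum temperature.} At any coupling $T_c\geq\kappa/4\pi|Q|$. The bound is first reached at $g\kappa=3\pi/4$.
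\item \textbf{Silent couplings.} When $\delta$ is an integer, \Cref{eq:legendre} is a polynomial and the root-Hawking radiation vanishes. The color flux reverses sign across these points.
\end{itemize}

\subsection{Absence of the Quadratic Correction}

For one quantum, \Cref{eq:main} shows that $\ln[n/(1-n)]$ is exactly linear in $\lambda$. We can also test for a quadratic term in the total emitted charge. Let $q_f$ be the component along $Q$ of $\int du\,f(u)\sum_i\lambda_iI_i$, where $f$ is a smooth window function supported in $u<0$. By \Cref{eq:noise,eq:shift}, $q_f$ is Gaussian with a mean $\bar q_f$ and with the variance $\Sigma_f^2$ of the free vacuum. Its distributions with and without the source are therefore related by
\begin{equation}
\ln\frac{{\rm Prob}_Q(q_f)}{{\rm Prob}_0(q_f)}=\frac{\bar q_f}{\Sigma_f^2}\,q_f-\frac{\bar q_f^{\,2}}{2\Sigma_f^2}.
\end{equation}
For a window of length $W$ in $\tau$ with fixed smooth edges, and $\delta<1$, we have $\Sigma_f^2=\kappa W/4\pi^2+O(1)$ and $\bar q_f=\kappa W/4\pi^2T_c+O(1)$. The slope then tends to $1/T_c$. A term $2\pi gq_f^2$ in the exponent would shift $1/\Sigma_f^2$ by $4\pi g$, which is a large effect once $g\kappa W\gtrsim1$. No such shift occurs.

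There is a simple reason for this. The quadratic term in \Cref{eq:ccps} does not depend on $Q$. Since the source only displaces the fields, such a term would persist at $Q=0$, where the vacuum is stable. Nor does the temperature drift as charge is radiated, because every outgoing ray passes through the same self-similar profile \eqref{eq:legendre}. None of this conflicts with \Cref{eq:casimir}, which describes one subdominant saddle of a single transition $R\to R'$.

Unitarity requires no departure from thermality here. The state on all of $\scri^+$ is a displaced vacuum, which is pure, and \Cref{eq:rho} is purified by the radiation that follows it. A displacement also leaves entanglement entropies unchanged~\cite{FPST}, so every interval of $\scri^+$ has exactly its vacuum entropy.

\subsection{Restoring the Non-abelian Field}

Now let all color components of the radial gauge field be dynamical. Take $N_f$ copies of the matter, and send $N_f\to\infty$ with $gN_f$ and $Q/N_f$ fixed. Both $\delta$ and $\beta_c$ stay finite. After the fermions are integrated out, the whole action is proportional to $N_f$. At leading order the gauge field is then classical, and obeys the Yang-Mills equations sourced by the shell and by the mean fermion current.

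A Cartan-valued background and the initial vacuum are both invariant under the maximal torus. The mean current is therefore Cartan-valued, all commutators vanish, and the equations reduce to \Cref{eq:eom}. Thus \Cref{eq:legendre,eq:main} also solve the non-abelian radial theory at leading order in $1/N_f$, to all orders in $gN_f$.

\section{Consequences for the Source and for Gravity}
\label{sec:consequences}

\subsection{Vacuum Persistence to All Orders}

The same method gives the vacuum persistence of a static source with every loop included. We place a charge $Q$ on the core, start the $\varphi_i$ in their source-free ground state, and evolve for a time $T$. By \Cref{eq:action}, the source adds $g\sqrt{\kappa/\pi}\int dr\,Q\cdot\sigma/r^2$ to the Hamiltonian, up to a constant. Each mode \eqref{eq:modes} is then an oscillator under a constant force $f_\omega$, and remains in its initial state with probability $\exp[-2f_\omega^2\sin^2(\omega T/2)/\omega^3]$. Multiplying over modes gives
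\begin{equation}
2\,{\rm Im}\,\Gamma=\frac{2g^2\kappa\,|Q|^2}{\pi}\int_0^\infty\frac{d\omega}{\omega^3}\,\sin^2\frac{\omega T}{2}
\left[\int_a^\infty\frac{dr}{r^2}\,s_\omega(r)\right]^2 .
\label{eq:persistence}
\end{equation}
The inner integral is $O(\omega)$ at small $\omega$ and $O(1/\omega)$ at large $\omega$, so the expression converges.

The decay exponent grows exactly as $|Q|^2$. By linearity, the mean fraction of the charge screened within a given radius at a given time does not depend on $Q$ at all. In the presence of such massless matter, a low color temperature does not make a source long-lived, contrary to the suggestion of Ref.~\cite{CCPS}. This agrees with \Cref{eq:imgamma} and with the known screening of Wilson lines in large representations~\cite{Mandula,ACKMR}.

\subsection{The Double Copy Dictionary Revisited}

At leading order the fugacity in \Cref{eq:rho} is $e^{4\pi gQ\cdot\lambda}$. The replacement $gQ\cdot\lambda\to-2\Gn M\omega$ of Refs.~\cite{ILR,AOSW} turns it into the Hawking factor $e^{-8\pi\Gn M\omega}$. The minus sign appears because like charges repel while masses attract.

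A charged black hole, also considered in Ref.~\cite{AOSW}, gives an independent check of this sign. With $r_+=\Gn M+\sqrt{\Gn^2M^2-\Gn g|Q|^2}$, its entropy is
\begin{equation}
\frac{\pi r_+^2}{\Gn}=4\pi\Gn M^2-2\pi g|Q|^2+O\!\left(\frac{g^2|Q|^4}{\Gn M^2}\right).
\end{equation}
Losing mass lowers the entropy, and losing charge raises it. The quantity that corresponds to the horizon entropy is therefore $-2\pi gC_2$.

The dictionary has the following status.
\begin{center}
\begin{tabular}{l l l}
\textbf{Yang-Mills} & \textbf{Gravity} & \textbf{Role in the root} \\ \hline
$4\pi g\,Q\cdot\lambda$ & $-8\pi\Gn M\omega$ & leading exponent of the fugacity \\
$-2\pi g\,\Delta C_2$ & $4\pi\Gn\,\Delta(M^2)$ & action of a subdominant static saddle \\
$\sin(\pi\delta)/g\kappa$ & not known & exact backreaction factor in $\beta_c$
\end{tabular}
\end{center}
The match between Casimirs and areas found in Ref.~\cite{CCPS} thus holds for saddle actions, in every representation. It does not carry over to the state of the root radiation. Our calculation has no bearing on the validity of the Parikh-Wilczek correction in gravity itself.

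\section{Discussion and Future Directions}
\label{sec:discussion}

We have determined the state of root-Hawking radiation with the radial gauge field fully dynamical. Color thermality survives as an exact property of the reduced density matrix, and the whole effect of backreaction on that state is the replacement $g\to\sin(\pi\delta)/\kappa$. The low partial waves of a four-dimensional Dirac probe approach the probe limit of the same distribution when the source is strong.

The all-orders result has definite limits. It is exact for massless, barrier-free radial fermions coupled to the Cartan gauge field, and it holds at leading order in $1/N_f$ when all radial gauge components are kept. We have not included the backreaction of higher partial waves or of transverse gluons, nor that of scalar matter, which bosonization does not linearize.

Two questions follow naturally. The first concerns the $1/N_f$ corrections. Off-diagonal color fluctuations are charged under the background \eqref{eq:legendre}, so they are the first place to look for a non-abelian departure from thermality. The second concerns gravity. The coefficient $\kappa$ in \Cref{eq:eom} is a chiral anomaly, and its natural counterpart is the trace anomaly that drives two-dimensional models of evaporation~\cite{FPST}. Any proposed double copy of matter loops in a collapsing background can now be tested against the series \eqref{eq:expansion}.

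\appendix
\crefalias{section}{appendix}

\section{Connection Coefficients and High Partial Waves}
\label{app:connection}

Eliminating $B$ from \Cref{eq:twolevel} gives $F''=(w'/w)F'-|w|^2F$, or
\begin{equation}
y(1-y)F''+\left[\tfrac12-ik-(1+2i\alpha)y\right]F'+L^2F=0 .
\end{equation}
This is the hypergeometric equation with upper parameters $a_\pm=i\alpha\pm\gamma$ and lower parameter $c=\frac12-ik$. Using $B=iF'/w$, the solution with given data at $y=0$ is
\begin{equation}
F=F(0)\,{}_2F_1(a_+,a_-;c;y)
-\frac{iL\,B(0)}{1-c}\,y^{1-c}\,{}_2F_1(a_++1-c,\,a_-+1-c;\,2-c;\,y).
\end{equation}
Since $c-a_+-a_-=\frac12-i\nu$ has positive real part, Gauss's summation formula applies to both terms at $y=1$. It yields \Cref{eq:TR}.

For integer $L\to\infty$ at fixed $\alpha$ and $k$, we have $\gamma=L+O(1/L)$. The reflection formula and Stirling's formula then give
\begin{equation}
\frac{1}{\Gamma(z-\gamma)\Gamma(z+\gamma)}\simeq\frac{(-1)^L}{\pi}\,L^{1-2z}\sin\pi z .
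\end{equation}
Applying this to $\cT$, $\cT_0$ and $\cR$, we find
\begin{equation}
\frac{\cT}{\cT_0}-(-1)^Le^{\pi k}\cR\simeq
L^{2i\alpha}\,\frac{\Gamma(\frac12-i\nu)}{\Gamma(\frac12-ik)}\;
\frac{\cosh\pi(k+\alpha)-e^{\pi k}\sinh\pi\alpha}{\cosh\pi k}.
\end{equation}
The last fraction equals $e^{-\pi\alpha}$, so the squared modulus is $e^{-2\pi\alpha}\cosh\pi k/\cosh\pi\nu$. \Cref{eq:spectrum4d} therefore tends to $e^{-\pi\nu}/2\cosh\pi\nu=1/(e^{2\pi\nu}+1)$. The cancellation of all dependence on $\alpha$ checks the relative phase of the two terms in the spectrum.

\begin{thebibliography}{99}

\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, \emph{Perturbative quantum gravity as a double copy of gauge theory}, Phys. Rev. Lett. \textbf{105} (2010) 061602 [arXiv:1004.0476].

\bibitem{MOW} R.~Monteiro, D.~O'Connell and C.~D.~White, \emph{Black holes and the double copy}, JHEP \textbf{12} (2014) 056 [arXiv:1410.0239].

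\bibitem{AOS} R.~Aoude, D.~O'Connell and M.~Sergola, \emph{Amplitudes for Hawking radiation}, arXiv:2412.05267.

\bibitem{Hawking} S.~W.~Hawking, \emph{Particle creation by black holes}, Commun. Math. Phys. \textbf{43} (1975) 199.

\bibitem{AOSW} R.~Aoude, D.~O'Connell, M.~Sergola and C.~D.~White, \emph{Hawking radiation meets the double copy}, arXiv:2510.25866.

\bibitem{CC} J.~J.~M.~Carrasco and Y.~Chen, \emph{The double-copy root of Hawking thermality}, arXiv:2511.01832.

\bibitem{ILR} A.~Ilderton, W.~Lindved and K.~Rajeev, \emph{Hawking radiation from the double copy}, Phys. Rev. Lett. \textbf{136} (2026) 081603 [arXiv:2510.25852].

\bibitem{CCPS} J.~J.~M.~Carrasco, Y.~Chen, N.~H.~Pavao and A.~Seifi, \emph{Nonperturbative double copy: worldline instantons, color thermality, and backreaction}, JHEP \textbf{05} (2026) 177 [arXiv:2601.17884].

\bibitem{PW} M.~K.~Parikh and F.~Wilczek, \emph{Hawking radiation as tunneling}, Phys. Rev. Lett. \textbf{85} (2000) 5042 [hep-th/9907001].

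\bibitem{Migdal} A.~A.~Migdal, \emph{Recursion equations in gauge field theories}, Sov. Phys. JETP \textbf{42} (1975) 413.

\bibitem{Witten} E.~Witten, \emph{On quantum gauge theories in two dimensions}, Commun. Math. Phys. \textbf{141} (1991) 153.

\bibitem{Buchholz} D.~Buchholz, \emph{On the structure of local quantum fields with non-trivial interaction}, in Proc. Int. Conf. on Operator Algebras, Ideals and their Applications in Theoretical Physics, Leipzig (1977).

\bibitem{HL} P.~D.~Hislop and R.~Longo, \emph{Modular structure of the local algebras associated with the free massless scalar field theory}, Commun. Math. Phys. \textbf{84} (1982) 71.

\bibitem{Callan} C.~G.~Callan, \emph{Dyon-fermion dynamics}, Phys. Rev. D \textbf{26} (1982) 2058.

\bibitem{Rubakov} V.~A.~Rubakov, \emph{Adler-Bell-Jackiw anomaly and fermion-number breaking in the presence of a magnetic monopole}, Nucl. Phys. B \textbf{203} (1982) 311.

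\bibitem{CKS} A.~Casher, J.~Kogut and L.~Susskind, \emph{Vacuum polarization and the absence of free quarks}, Phys. Rev. D \textbf{10} (1974) 732.

\bibitem{BIK} S.~Bharadwaj, J.~Isen and Z.-B.~Kang, \emph{Confinement versus screening in the Schwinger model on AdS$_2$ from bosonization and tensor networks}, arXiv:2607.19468.

\bibitem{Ropes} C.~Bierlich, G.~Gustafson, L.~L\"onnblad and A.~Tarasov, \emph{Effects of overlapping strings in $pp$ collisions}, JHEP \textbf{03} (2015) 148 [arXiv:1412.6259].

\bibitem{BT} J.~D.~Brown and C.~Teitelboim, \emph{Neutralization of the cosmological constant by membrane creation}, Nucl. Phys. B \textbf{297} (1988) 787.

\bibitem{Kim} S.~P.~Kim, \emph{Spontaneous emission of charged bosons from supercritical point charges}, arXiv:1312.6972.

\bibitem{DK} Yu.~N.~Demkov and M.~Kunike, Vestn. Leningr. Univ. Fiz. Khim. \textbf{16} (1969) 39.

\bibitem{KYG} Y.~Kazama, C.~N.~Yang and A.~S.~Goldhaber, \emph{Scattering of a Dirac particle with charge $Ze$ by a fixed magnetic monopole}, Phys. Rev. D \textbf{15} (1977) 2287.

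\bibitem{Coleman} S.~Coleman, \emph{Quantum sine-Gordon equation as the massive Thirring model}, Phys. Rev. D \textbf{11} (1975) 2088.

\bibitem{Mandelstam} S.~Mandelstam, \emph{Soliton operators for the quantized sine-Gordon equation}, Phys. Rev. D \textbf{11} (1975) 3026.

\bibitem{FPST} T.~M.~Fiola, J.~Preskill, A.~Strominger and S.~P.~Trivedi, \emph{Black hole thermodynamics and information loss in two dimensions}, Phys. Rev. D \textbf{50} (1994) 3987 [hep-th/9403137].

\bibitem{Mandula} J.~E.~Mandula, \emph{Color screening by a Yang-Mills instability}, Phys. Lett. B \textbf{67} (1977) 175.

\bibitem{ACKMR} O.~Aharony, G.~Cuomo, Z.~Komargodski, M.~Mezei and A.~Raviv-Moshe, \emph{Phases of Wilson lines in conformal field theories}, arXiv:2211.11775; \emph{Phases of Wilson lines: conformality and screening}, arXiv:2310.00045.

\end{thebibliography}

\end{document}
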